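\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\def\d{\,\mathrm{d}}
\def\Re{\operatorname{Re}}

\title{Calibrating the Generalized Bathtub Model of Network Trip Flows from One Passive Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized bathtub model describes trips in a congested road network through three functions: the inflow rate, the distribution of trip distances, and the speed--density relation. Existing theory recovers the first when the other two are known. We prove that all three are determined, nonparametrically, by the density and the speed of the vehicles leaving the network during a single rush hour. This holds almost surely once the inflow carries an arbitrarily small Brownian fluctuation, for every trip distance distribution with bounded support and for a broad class of unbounded ones. Under a regularity condition on the distribution, a finite time window suffices and also determines the unknown initial state. For smooth inflows we give a counterexample with one rush hour and a uniqueness criterion with two. Finally, we construct a reconstruction method with H\"older error bounds.
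\end{abstract}

\section{Introduction}

Urban congestion is produced by many trips whose origins, routes and destinations are mostly unobserved. Bathtub models, which go back to Vickrey \cite{Vickrey}, treat the road network as one reservoir in which all vehicles move at a speed that depends only on their number. This speed law, the macroscopic fundamental diagram, has empirical support \cite{GD}. Vickrey's model corresponds to exponentially distributed trip distances, and the basic bathtub model \cite{AB} to trips of identical length.

We study the \emph{generalized bathtub model} of Jin \cite{Jin}, which allows any distribution:
\begin{equation}\label{eq:model}
\partial_t k-V(N(t))\,\partial_x k=f(t)\phi(x),\qquad N(t)=\int_0^\infty k(t,x)\d x,\qquad k(0,x)=\bar k(x).
\end{equation}
Here $k(t,x)$ is the density of active trips with remaining distance $x>0$, $N$ is their number, $f$ is the inflow rate and $V$ is the speed law, into which we have absorbed the size of the network. The trip distance distribution $\mu=\phi\d x$ is independent of time, and we also allow it to be a general probability measure.

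To use the model one has to calibrate $f$, $\phi$ and $V$. Huang, Jin and Zhou \cite{HJZ} began the mathematical study of this problem. They proved that the exit density $k(t,0)$ determines $f$ with Lipschitz stability, provided that $V$, $\bar k$ and a smooth, compactly supported, possibly time-dependent $\phi$ that is positive at $x=0$ are known. They also discussed the recovery of $\phi$ when $f$ and $V$ are known, and proposed the joint recovery of $f$ and $\phi$ from richer data as an open problem. Their Volterra equation is solvable whatever $\phi$ and $V$ are, so fitting $k(t,0)$ on a finite horizon tests these two functions only through the sign of the resulting inflow.

We add one measurement, the speed of the exiting vehicles. Our data are thus
\begin{equation}\label{eq:data}
q(t)=k(t,0)\qquad\text{and}\qquad v(t)=V(N(t)).
\end{equation}
If $V$ were known, \eqref{eq:data} would give $N$ and $f=N'+vq$, and the problem would reduce to a deconvolution. We treat $V$ as unknown too. Then there are three unknown functions, only two measured ones, and no control over the source.

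Our contributions are as follows. First, we prove that the data of one rush hour almost surely determine $f$, $\mu$, and $V$ on the range of $N$, when the inflow has an arbitrarily small Brownian fluctuation (Theorem~\ref{thm:main}). The true $\mu$ may be any distribution with bounded support, or any infinitely divisible one such as the gamma and lognormal laws, and the competing distribution is arbitrary. Second, for a class of densities that contains the time-independent ones of \cite{HJZ} and the uniform density, we prove the same on a finite time window and recover $\bar k$ as well (Theorem~\ref{thm:window}). Third, we show that ``almost surely'' cannot be replaced by uniqueness for all inflows, even smooth ones, and give an observable condition under which two arbitrary rush hours suffice (Propositions~\ref{prop:counter} and~\ref{prop:two}). Fourth, we give a reconstruction method for all three functions with H\"older error bounds (Theorem~\ref{thm:recon}).

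We now relate these results to earlier work. The simultaneous recovery of a source and a medium from one passive measurement has been studied for linear wave, heat and Schr\"odinger equations \cite{LU,Feiz,CJLLT}. The use of a single realization of noise to probe a medium appears in \cite{HLO}. For constant $V$, \eqref{eq:model} is the mean of an infinite-server queue, whose service law is estimated by deconvolution in \cite{GK}. After a change of variables, our problem becomes the identification of a Hammerstein system, that is, an unknown static nonlinearity followed by an unknown convolution. The results on such systems that we know use long stationary records or finite parametrizations \cite{GP,BA}, and neither is available here. We borrow the travel distance coordinate from \cite{Jin,JM} and the cross relation in Proposition~\ref{prop:two} from blind channel identification \cite{XLTK}. Lemma~\ref{lem:meanper} is a continuous version of the uniqueness argument for shift registers \cite{Massey}. The main new step is the proof of Theorem~\ref{thm:main}: a wrong speed law creates zeros in the Laplace transform of the inflow that no trip distance distribution can compensate.

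Section~\ref{sec:direct} treats the direct problem and random inflows. Sections~\ref{sec:rush} and~\ref{sec:window} concern a complete rush hour and a finite window, respectively. Section~\ref{sec:recon} contains the reconstruction method.

\section{The direct problem and random inflows}\label{sec:direct}

Functions on $[0,\infty)$ are extended by zero, $*$ denotes convolution, and $\hat y(s)=\int_0^\infty e^{-sz}y(z)\d z$. We use Titchmarsh's theorem \cite{Tit} in the following form. If $y_1,y_2\in L^1_{\rm loc}([0,\infty))$ are nonzero, then so is $y_1*y_2$, and
\begin{equation}\label{eq:tit}
\min\supp(y_1*y_2)=\min\supp y_1+\min\supp y_2 .
\end{equation}
If both have compact support, the same holds with $\max$ in place of $\min$.

\subsection{Well-posedness}

\begin{assumption}\label{as:adm}
{\rm(i)} The inflow $f\ge0$ is bounded, compactly supported and nonzero; {\rm(ii)} $\mu$ is a probability measure on $(0,\infty)$; {\rm(iii)} $V\in C^2([0,\infty))$, $V>0$ and $V'<0$; and {\rm(iv)} $\bar k\ge0$ has compact support and bounded variation.
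\end{assumption}

We call such a quadruple $(f,\mu,V,\bar k)$ \emph{admissible}. Let
\[
\Phi(x)=\mu((x,\infty)),\quad \bar K(z)=\int_z^\infty\bar k\d x,\quad F(t)=\int_0^tf\d t',\quad \xi(t)=\int_0^tv\d t'.
\]
As in \cite{HJZ}, solutions are understood along characteristics, so that
\[
N(t)=\bar K(\xi(t))+\int_0^tf(t')\Phi(\xi(t)-\xi(t'))\d t'.
\]
Since $N$ is bounded, $\xi$ has a Lipschitz inverse $\tau$. In the travel distance $z=\xi(t)$, put
\[
U=F\circ\tau,\qquad u=U'=(f/v)\circ\tau,\qquad n=N\circ\tau,\qquad g=q\circ\tau .
\]
The model then reads
\begin{equation}\label{eq:z}
n=\bar K+\Phi*u,\qquad g=\bar k+\mu*u,\qquad n'=u-g,\qquad \tau'=1/V(n).
\end{equation}

\begin{proposition}\label{prop:wp}
Every admissible quadruple has a unique global solution, and $\xi$ and $U$ depend continuously on $F$ in the topology of locally uniform convergence. For fixed $(\mu,V,\bar k)$, the map $f\mapsto u$ is a bijection of the inflows in Assumption~\ref{as:adm}, and $f|_{[0,t]}$ and $u|_{[0,\xi(t)]}$ determine each other.
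\end{proposition}

\begin{proof}
Since $\Phi*u=U-\mu*U$, the system \eqref{eq:z} is the fixed point equation for
\[
(\mathcal T\tau)(z)=\int_0^z\frac{\mathrm{d}y}{V\big(\bar K+F\circ\tau-\mu*(F\circ\tau)\big)(y)}
\]
on continuous nondecreasing functions with $\tau(0)=0$. The argument of $V$ stays in $[0,\bar K(0)+F(\infty)]$, so
\[
|\mathcal T\tau_1-\mathcal T\tau_2|(z)\le C\int_0^z\sup_{[0,y]}|\tau_1-\tau_2|\d y .
\]
Picard iteration and Gronwall's inequality give existence, uniqueness, continuous dependence and causality. Conversely, $u$ determines $n$, $\tau$ and $f=(uV(n))\circ\tau^{-1}$ causally through \eqref{eq:z}.
\end{proof}

\subsection{Two properties of random inflows}

\begin{assumption}\label{as:rand}
The triple $(\mu,V,\bar k)$ is deterministic, and $f(t)=f_0(t)e^{\theta B_t}$ on $[0,T]$, with $f=0$ afterwards. Here $B$ is a standard Brownian motion, $\theta>0$, and $f_0$ is deterministic, right continuous, of bounded variation and positive almost everywhere.
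\end{assumption}

Neither $f_0$ nor $\theta$ is known to the observer. Put $Z=\xi(T)$, $a=f_0/v$ and $\beta=\theta f/v$. By Proposition~\ref{prop:wp}, $v$ is adapted, and its paths are Lipschitz. Hence $a$ has bounded variation, and It\^o's formula gives, for $s\in\mathbb C$ and $t\le T$,
\begin{equation}\label{eq:ito}
\begin{split}
s\int_0^{\xi(t)}e^{-sz}u(z)\d z={}&a(0)-e^{-s\xi(t)}a(t)e^{\theta B_t}\\
&+\int_{(0,t]}e^{-s\xi}e^{\theta B}\Big(\mathrm{d}a+\frac{\theta^2}{2}a\d t'\Big)+M_s(t),
\end{split}
\end{equation}
where $M_s(t)=\int_0^te^{-s\xi}\beta\d B$.

Our uniqueness proofs use randomness only through the next two lemmas. The first says that one sample path contains a multiple of every test profile at some high frequency.

\begin{lemma}\label{lem:rich}
Let Assumption~\ref{as:rand} hold, and let $\lambda_j\to\infty$ be deterministic. Almost surely, for every $w\in C([0,Z];\mathbb C)$ there is a subsequence $(\lambda_j')$ of $(\lambda_j)$ such that
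\begin{equation}\label{eq:rich}
\frac{i\lambda_j'}{j}\int_0^Ze^{-i\lambda_j'z}\psi_j(z)u(z)\d z-\int_0^Z\psi_j(z)w(z)\d z\longrightarrow0
\end{equation}
for every bounded sequence $(\psi_j)$ in $W^{1,\infty}(0,Z)$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 2.1]{Jacod}. Let $M^j$ be continuous vector-valued local martingales in the Brownian filtration. Suppose that $\langle M^j,B\rangle_t\to0$ and $\langle M^j\rangle_t\to C_t$ in probability for each $t$, with $C$ continuous. Then $M^j$ converges stably in $C([0,T])$ to a process $M$ which, given $B$, is a continuous centered Gaussian martingale with covariance $C$. Stable convergence implies that $(\mathbf 1_A,M^j)$ converges in law to $(\mathbf 1_A,M)$ for every event $A$.

Take $M^j=M_{i\lambda_j}$, with values in $\mathbb C=\mathbb R^2$. After the substitution $z=\xi(t')$, the Riemann--Lebesgue lemma shows that $\int_0^te^{-i\lambda\xi}\beta\d t'$ and $\int_0^te^{-2i\lambda\xi}\beta^2\d t'$ tend to zero as $\lambda\to\infty$. So the theorem applies with $C_t=\frac12\int_0^t\beta^2\d t'\cdot\mathrm{Id}$. Since $\beta>0$ almost everywhere, $M$ is, given $B$, a planar Brownian motion run with a strictly increasing continuous clock. Its conditional law therefore charges every open ball $O$ of the space $X=\{y\in C([0,T];\mathbb C):y(0)=0\}$.

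Let $A$ be the event that $M^j\notin O$ for all $j\ge m$. The portmanteau theorem gives
\[
0=\liminf_j\mathbb P(A\cap\{M^j\in O\})\ge\mathbb E\big[\mathbf 1_A\,\mathbb P(M\in O\mid B)\big],
\]
so $\mathbb P(A)=0$. As $X$ is separable, almost surely every tail of $(M^j)$ is dense in $X$.

Given $w$, let $W(z)=\int_0^zw\d y$, and choose $\lambda_j'$ with $\|M_{i\lambda_j'}-jW\circ\xi\|_\infty\le1$. For $s=i\lambda$, all other terms on the right of \eqref{eq:ito} are bounded uniformly in $\lambda$ and $t$. Hence
\[
\frac{i\lambda_j'}{j}\int_0^ze^{-i\lambda_j'y}u(y)\d y\longrightarrow W(z)\quad\text{uniformly on }[0,Z].
\]
An integration by parts yields \eqref{eq:rich}.
\end{proof}

The second lemma says that $u$ satisfies no convolution equation on a long interval.

\begin{lemma}\label{lem:meanper}
Let Assumption~\ref{as:rand} hold, and let $\ell>0$. Almost surely on $\{Z>2\ell\}$, there is no nonzero $\nu\in L^1(0,\ell)$ with $\nu*u=0$ on $[\ell,Z]$.
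\end{lemma}

\begin{proof}
For rational $t_1\in(0,T)$, $d\in[0,\ell)$, $\varepsilon>0$ and $Z_0$, let $E$ be the event that
\[
Z\ge Z_0,\qquad 2\ell-d\le\xi(t_1)<Z_0-d-\varepsilon,
\]
and that $\nu*u=0$ on $[\ell,Z_0]$ for some nonzero $\nu\in L^1(0,\ell)$ with $\min\supp\nu\in[d,d+\varepsilon]$. These countably many events cover the bad event, as one sees by choosing $Z_0\in(2\ell,Z)$ and $\varepsilon<Z_0-2\ell$. By Proposition~\ref{prop:wp}, each $E$ is the projection of a Borel subset of $C([0,T])\times L^1(0,\ell)$, and so is measurable.

Take two paths in $E$ that agree on $[0,t_1]$. Denote the corresponding functions by $u_i,\nu_i$, and put $d_i=\min\supp\nu_i$ and $y=u_1-u_2$. Since $y=0$ on $[0,\xi(t_1)]$, the function $\nu_1*\nu_2*y$ vanishes on $[0,\xi(t_1)+d_1+d_2]\supset[0,2\ell]$. Moreover, both $\nu_2*(\nu_1*u_1)$ and $\nu_1*(\nu_2*u_2)$ vanish on $[2\ell,Z_0+\min(d_1,d_2)]$. By \eqref{eq:tit}, $y=0$ on $[0,Z_0-\max(d_1,d_2)]$, an interval that extends beyond $\xi(t_1)$.

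Thus the two inflows, and hence the two paths, agree on a right neighborhood of $t_1$. So for each path on $[0,t_1]$, all continuations in $E$ have the same germ at $t_1$, and they form a null set. Independence of increments and Fubini's theorem give $\mathbb P(E)=0$.
\end{proof}

\section{Inverse problem for a complete rush hour}\label{sec:rush}

In this section the network is initially empty and is observed for all $t\ge0$. A tilde marks the quantities of a second quadruple.

\subsection{Reformulation}

Suppose that two admissible quadruples produce the same data \eqref{eq:data} on a time interval starting at $0$. Then $\tilde\xi=\xi$ and $\tilde g=g$ there. The function $h=\tilde V^{-1}\circ V$ is $C^2$ with $h'>0$ on the closure of the range of $n$. By \eqref{eq:z},
\begin{equation}\label{eq:red}
\tilde n=h(n),\qquad \tilde u=u+c\,(u-g),\qquad\text{where } c=h'(n)-1 .
\end{equation}
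The function $c$ is bounded and Lipschitz, and $1+c$ has a positive lower bound. Our task is to show that $h$ is the identity.

\begin{lemma}\label{lem:drain}
If the data agree on $[0,\infty)$, then $h(y)=y$ on $[0,y_0]$ for some $y_0>0$.
\end{lemma}

\begin{proof}
Let $z_*$ be the larger of $\max\supp u$ and $\max\supp\tilde u$. Since $\Phi$ and $\tilde\Phi$ are positive near $0$, one of $n(z_*)$ and $\tilde n(z_*)$ is positive. Beyond $z_*$ we have $n'=-g=\tilde n'$, and both $n$ and $\tilde n$ tend to zero. Thus $n=\tilde n$ on $[z_*,\infty)$, and we take $y_0=n(z_*)$.
\end{proof}

\subsection{Uniqueness}

We impose one condition on the true distribution, and none on its competitor.

\begin{assumption}\label{as:zero}
There are an open disc $\Delta\subset\{\Re\zeta>0\}$ and real numbers $\lambda_j\to\infty$ such that $\hat\mu$ has no zero in $\Delta+i\lambda_j$ for any $j$.
\end{assumption}

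\begin{remark}\label{rem:zero}
Assumption~\ref{as:zero} holds for \emph{every} $\mu$ with bounded support. Indeed, suppose that it fails, and take $m$ disjoint discs in the square $(0,1)^2$. All but finitely many of their translates by $ij$, $j\in\mathbb N$, contain a zero of $\hat\mu$. Since $m$ is arbitrary, the number of zeros of modulus at most $R$ is not $O(R)$. This contradicts Jensen's formula, because $\hat\mu$ is entire of exponential type.

The assumption also holds whenever $\hat\mu$ has no zero in $\{\Re s>0\}$. This covers all infinitely divisible laws, including the exponential, gamma and lognormal \cite{Thorin} laws. It also covers all nonincreasing densities, for which $s\hat\phi(s)=\int_{(0,\infty)}(1-e^{-sx})(-\mathrm{d}\phi)$ has positive real part.
\end{remark}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $(f,\mu,V,0)$ satisfy Assumptions~\ref{as:adm}, \ref{as:rand} and~\ref{as:zero}. Then almost surely the following holds. If $(\tilde f,\tilde\mu,\tilde V,0)$ is any admissible quadruple with the same data $(q,v)$ on $[0,\infty)$, then
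\[
\tilde f=f,\qquad\tilde\mu=\mu,\qquad\tilde V=V\ \text{ on }[0,\max N].
\]
\end{theorem}

\begin{proof}
Passing to a deterministic subsequence, we may assume that $e^{-i\lambda_jx}$ converges weak-$*$ in $L^\infty(\mu)$ to some $\rho$ with $|\rho|\le1$. Fix a path for which the conclusion of Lemma~\ref{lem:rich} holds, and any competitor. Equality of the exit densities gives
\begin{equation}\label{eq:lap}
\hat\mu(s)\,\hat u(s)=\hat{\tilde\mu}(s)\,\hat{\tilde u}(s),\qquad\Re s>0 .
\end{equation}
We proceed in three steps.

\smallskip\noindent\textbf{(Step 1)} We compute the high frequency limits of $\hat u$ and $\hat{\tilde u}$. By \eqref{eq:red} and $g=\mu*u$, for $\Re\zeta>0$ we have
\[
\hat{\tilde u}(\zeta+i\lambda)=\int_0^Ze^{-i\lambda z}u(z)\,e^{-\zeta z}\Big[1+c(z)-\int c(z+x)e^{-\zeta x}e^{-i\lambda x}\mu(\mathrm{d}x)\Big]\d z .
\]
The factor that multiplies $e^{-i\lambda z}u(z)$ is bounded in $W^{1,\infty}(0,Z)$, uniformly in $\lambda$ and locally uniformly in $\zeta$. Along $(\lambda_j)$ it converges pointwise to $e^{-\zeta z}\Theta(z,\zeta)$, where
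\[
\Theta(z,\zeta)=1+c(z)-\int c(z+x)e^{-\zeta x}\rho(x)\,\mu(\mathrm{d}x).
\]
Let $w\in C([0,Z];\mathbb C)$ be nonzero. Along the subsequence given by Lemma~\ref{lem:rich},
\begin{align*}
\frac{i\lambda_j'}{j}\,\hat u(\zeta+i\lambda_j')&\longrightarrow\hat w(\zeta),\\
\frac{i\lambda_j'}{j}\,\hat{\tilde u}(\zeta+i\lambda_j')&\longrightarrow Y_w(\zeta):=\int_0^Zw(z)e^{-\zeta z}\Theta(z,\zeta)\d z .
\end{align*}
Both limits are locally uniform in $\{\Re\zeta>0\}$, since \eqref{eq:rich} also applies to convergent sequences of values of $\zeta$.

The function $Y_w$ is not identically zero. Indeed, it is the Laplace transform of $(1+c)w-c\,((\rho\mu)*w)$. If this function vanished, we would have $|w|\le C\mu*|w|$, and so $1\le C\hat\mu(\gamma)$ for all $\gamma>0$. But $\hat\mu(\gamma)\to0$ as $\gamma\to\infty$, because $\mu$ has no atom at $0$.

\smallskip\noindent\textbf{(Step 2)} We show that for all $\zeta_0\in\Delta$ and all $w$,
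\begin{equation}\label{eq:kernel}
Y_w(\zeta_0)=0\quad\Longrightarrow\quad\hat w(\zeta_0)=0 .
\end{equation}
Suppose instead that $Y_w(\zeta_0)=0$ and $\hat w(\zeta_0)\ne0$. By Step 1 and Hurwitz's theorem, there are $\zeta_j\to\zeta_0$ such that $\hat{\tilde u}$ vanishes at $s_j=\zeta_j+i\lambda_j'$ for large $j$. For large $j$ we also have $\hat u(s_j)\neq0$ by Step 1, and $\hat\mu(s_j)\ne0$ by Assumption~\ref{as:zero}. This contradicts \eqref{eq:lap}.

\smallskip\noindent\textbf{(Step 3)} By \eqref{eq:kernel}, the nonzero linear functional $w\mapsto\hat w(\zeta_0)$ is a multiple of $w\mapsto Y_w(\zeta_0)$. Hence $\Theta(z,\zeta_0)$ is independent of $z\in[0,Z]$ for every $\zeta_0\in\Delta$. By analyticity, this holds for all $\zeta$ with $\Re\zeta>0$. Letting $\zeta\to+\infty$, we find that $c$ is constant on $[0,Z]$.

Lemma~\ref{lem:drain} gives $c(0)=h'(0)-1=0$. Also $n([0,Z])=[0,\max N]$, because $n(0)=0$ and $n$ is nonincreasing beyond $Z$. Thus $h$ is the identity, that is, $\tilde V=V$ on $[0,\max N]$. Now \eqref{eq:red} gives $\tilde u=u$, so $\tilde f=f$. Finally $\hat u>0$ on the positive real axis, and \eqref{eq:lap} gives $\tilde\mu=\mu$.
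\end{proof}

\begin{remark}
If $\mu$ has bounded support, the network empties at a finite time, which is recognized by $v$ returning to $v(0)$. Data up to that time suffice. A speed law that vanishes at a jam density, such as the linear law used in \cite{HJZ}, is covered on the event that the jam density is not reached: one modifies $V$ above a rational level larger than $\max N$. All our almost sure statements persist when the law of $B$ is replaced by one that is absolutely continuous with respect to it.
\end{remark}

\begin{remark}\label{rem:gauge}
It matters that the competing inflow stops. Let $\mu$ be exponential with mean $\ell$, so that $g=n/\ell$, and let $0<\kappa<1$. The exponential law with mean $\kappa\ell$, the speed law $\tilde V(y)=V(y/\kappa)$ and the inflow $\tilde u=\kappa u+(1-\kappa)g$ produce the same data. This inflow does not have compact support.
\end{remark}

\subsection{Discussion of smooth inflows}

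Some rush hours do not determine the model. In the following example the inflow profile and the trip distance distribution exchange roles.

\begin{proposition}\label{prop:counter}
Let $\phi\in C^\infty([0,\infty))$ be a probability density that is positive on $[0,L)$ and zero on $[L,\infty)$, and let $V$ be smooth and admissible. There are admissible quadruples $(f,\phi,V,0)$ and $(\tilde f,\tilde\phi,\tilde V,0)$, consisting of functions smooth on $[0,\infty)$, that have the same data on $[0,\infty)$ although $\tilde f\ne f$, $\tilde\phi\ne\phi$ and $\tilde V\ne V$ on $[0,\max N]$.
\end{proposition}

\begin{proof}
Let $S(z)=\int_0^z\phi\d x$ and $n_0=S-\phi*S$. Then $n_0(0)=0$, and $n_0'=\phi-\phi*\phi$ is nonpositive on $[L,\infty)$ and negative at $L$. So $\max n_0>n_0(L)>0$. Choose $\eta\in C_c^\infty(\mathbb R)$ supported in $(n_0(L),\infty)$ with $\eta(\max n_0)\neq0$.

For small $\varepsilon>0$, the contraction principle gives a bounded continuous solution of
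\[
n=n_0-\varepsilon\eta(n)+\varepsilon\phi*\eta(n),\qquad \|n-n_0\|_\infty=O(\varepsilon).
\]
Thus $\eta(n)$ is nonzero and is supported in a compact subset of $(0,L)$ that does not depend on $\varepsilon$. The map $h=\mathrm{id}+\varepsilon\eta$ is a diffeomorphism, and $h(n)=n_0+\varepsilon\phi*\eta(n)$. Convolution with $\phi$ gains one derivative, so $n$ is smooth and $\|n'\|_\infty=O(1)$. Hence $\tilde\phi=\phi-\varepsilon(\eta(n))'$ is a smooth probability density different from $\phi$, with distribution function $\tilde S=S-\varepsilon\eta(n)$.

Take $u=\tilde\phi$ with trip density $\phi$, and $\tilde u=\phi$ with trip density $\tilde\phi$. Both give $g=\phi*\tilde\phi$. By \eqref{eq:z}, the numbers of active trips are
\[
\tilde S-\phi*\tilde S=n\qquad\text{and}\qquad S-\tilde\phi*S=S-\phi*\tilde S=h(n).
\]
With $\tilde V=V\circ h^{-1}$ the speeds agree as well. Proposition~\ref{prop:wp} supplies $f$ and $\tilde f$.
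\end{proof}

Two rush hours suffice, without randomness and for every $\mu$, if one builds up faster than the other. Condition \eqref{eq:faster} below can be checked from the speed data, since $V$ is decreasing.

\begin{proposition}\label{prop:two}
Let $(f_i,\mu,V,0)$, $i=1,2$, be admissible, with $0\in\supp f_i$ and
\begin{equation}\label{eq:faster}
\max_{[0,z]}n_1<\max_{[0,z]}n_2\qquad\text{for all }z>0 .
\end{equation}
If admissible quadruples $(\tilde f_i,\tilde\mu,\tilde V,0)$ have the same data on $[0,\infty)$ for $i=1,2$, then $\tilde f_i=f_i$, $\tilde\mu=\mu$, and $\tilde V=V$ on $[0,\max n_2]$.
\end{proposition}

\begin{proof}
By \eqref{eq:z}, $\hat n_1/\hat n_2=\hat g_1/\hat g_2$ on the positive real axis, and the same holds for the competitor. With $\eta=h-\mathrm{id}$, this gives
\[
n_1*\eta(n_2)=n_2*\eta(n_1).
\]
Let $[0,y_*]$ be the largest initial interval on which $\eta$ vanishes. By Lemma~\ref{lem:drain}, $y_*>0$. Suppose that $y_*<\max n_2$, and put $z_i=\inf\{z:n_i(z)>y_*\}\in(0,\infty]$. Condition \eqref{eq:faster} gives $z_2<z_1$.

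By continuity of $n_i$ and maximality of $y_*$, we have $\min\supp\eta(n_i)=z_i$, where the value $\infty$ stands for the zero function. Since $\min\supp n_i=0$, \eqref{eq:tit} gives $z_1=z_2$, a contradiction. So $h$ is the identity, and we conclude as in Theorem~\ref{thm:main}.
\end{proof}

\section{Inverse problem on a finite time window}\label{sec:window}

We now observe the data on $[0,T]$ only. The network need not be empty at either end, and $\bar k$ is unknown. Remark~\ref{rem:gauge} shows that some restriction on the distributions is then necessary. We fix an a priori bound $L$ on the trip distances.

\begin{assumption}\label{as:window}
{\rm(i)} The measure $\mu$ has a density $\phi$ with $L_\phi:=\max\supp\phi\le L$; {\rm(ii)} for some integer $m\ge0$, the distributional derivative $\phi^{(m)}$ on $\mathbb R$ is a function of bounded variation with a jump at $0$; and {\rm(iii)} $\bar k$ vanishes on $(L_\phi,\infty)$.
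\end{assumption}

The case $m=0$ of (ii) consists of all densities of bounded variation with $\phi(0+)>0$.

\begin{theorem}\label{thm:window}
Let $(f,\phi,V,\bar k)$ satisfy Assumptions~\ref{as:adm}, \ref{as:rand} and~\ref{as:window}. Almost surely on the event $\{\int_0^Tv\d t>4L\}$, the following holds. Every admissible quadruple that satisfies Assumption~\ref{as:window} and has the same data on $[0,T]$ has the same inflow on $[0,T]$, the same trip distance distribution, the same initial state, and the same speed law on $N([0,T])$.
\end{theorem}

\begin{proof}
Fix a path for which the conclusions of Lemma~\ref{lem:rich} with $\lambda_j=j$ and of Lemma~\ref{lem:meanper} with $\ell=2L$ hold. Put $b=1+c>0$, so that $\tilde u=bu-cg$ on $[0,Z]$.

\smallskip\noindent\textbf{(Step 1)} We show that $b$ is constant on $[L,Z]$. Let $m$ be the smaller of the two integers in Assumption~\ref{as:window}(ii). Then $\pi=\phi^{(m+1)}$ and $\tilde\pi=\tilde\phi^{(m+1)}$ are finite measures on $[0,L]$, and at least one has an atom at $0$. On $(L,Z)$ we have $\phi*u=g=\tilde\phi*\tilde u$, and therefore $\pi*u=\tilde\pi*\tilde u$.

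Let $I=(z_0-\delta,z_0+\delta)\subset(L,Z)$. Take $w\in C_c(I)$ with $w\ge0$ and $\int w=1$, and $\chi\in C_c^\infty(I;[0,1])$ with $\chi=1$ on $\supp w$. Define
\[
\chi_\lambda(y)=\int\chi(y+x)e^{-i\lambda x}\pi(\mathrm{d}x),
\]
and define $\tilde\chi_\lambda$ likewise from $\tilde\pi$. These functions are bounded in $W^{1,\infty}$, uniformly in $\lambda$. Testing $\pi*u=\tilde\pi*\tilde u$ against $\chi(z)e^{-i\lambda z}$ gives
\[
\int_0^Ze^{-i\lambda y}\,u\,(\chi_\lambda-b\tilde\chi_\lambda)\d y=-\int_0^Ze^{-i\lambda y}\,cg\,\tilde\chi_\lambda\d y=O(1/\lambda).
\]
The last bound holds because $g=\bar k+\phi*u$ has bounded variation. By \eqref{eq:rich}, $\int w(\chi_\lambda-b\tilde\chi_\lambda)\d y\to0$ along a subsequence.

On $\supp w$ we have $|\chi_\lambda-\pi(\{0\})|\le|\pi|((0,2\delta])$, and similarly for $\tilde\chi_\lambda$. Letting $\delta\to0$, we obtain
\[
\pi(\{0\})=b(z_0)\,\tilde\pi(\{0\}).
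\]
Since $b>0$, both atoms are nonzero, and $b$ equals a constant $\kappa$ on $[L,Z]$.

\smallskip\noindent\textbf{(Step 2)} We show that $\kappa=1$ and $\tilde\phi=\phi$. On $[L,Z]$ we have $\tilde u=\kappa u+(1-\kappa)\phi*u$. Substituting this into $\phi*u=\tilde\phi*\tilde u$ gives
\[
\nu*u=0\ \text{ on }[2L,Z],\qquad\text{where }\nu=\phi-\kappa\tilde\phi-(1-\kappa)\,\tilde\phi*\phi\in L^1(0,2L).
\]
Since $Z>4L$, Lemma~\ref{lem:meanper} gives $\nu=0$. The support of $\tilde\phi*\phi$ reaches $L_\phi+L_{\tilde\phi}$, which lies beyond the supports of $\phi$ and $\tilde\phi$. Hence $\kappa=1$, and then $\tilde\phi=\phi$.

\smallskip\noindent\textbf{(Step 3)} We recover the remaining quantities. By Step 2, $y=(u-\tilde u)\mathbf 1_{[0,Z]}$ is supported in $[0,L]$, so $\phi*y$ is supported in $[0,2L]\subset[0,Z]$. On $[0,Z]$, $\phi*y$ is the difference of the two initial states. Thus it vanishes beyond $L_\phi$. Titchmarsh's theorem for the upper ends of the supports gives $y=0$. Hence the inflows and the initial states agree. By \eqref{eq:z}, $\tilde n=n$ on $[0,Z]$, so $\tilde V=V$ on $N([0,T])$.
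\end{proof}

\section{Reconstruction method}\label{sec:recon}

We return to a complete rush hour, with the regularity of $\phi$ assumed in \cite{HJZ}.

\begin{assumption}\label{as:recon}
In addition to Assumptions~\ref{as:adm} and~\ref{as:rand}: {\rm(i)} $\bar k=0$; {\rm(ii)} $\phi\in C^2([0,\infty))$ vanishes on $[L,\infty)$, $\phi(0)>0$, and the total variation of $\phi$ on $\mathbb R$ is at most $R$; and {\rm(iii)} $f_0$ is Lipschitz and positive on $[0,T]$.
\end{assumption}

Let $T^*>T$ be a time at which the network is empty. We are given $T,L,R$, and measurable data $q^\sigma,v^\sigma$ that differ from $q,v$ by at most $\sigma$ at every point of $[0,T^*]$.

\subsection{Numerical method}

On $[0,T]$ we have $q'=\phi(0)f+v\,(\phi'*u)\circ\xi$ and $v'=V'(N)(f-vq)$, where $\phi'$ is the derivative on $(0,\infty)$. Put $p=\phi(0)/V'(N)$, a Lipschitz function of $t$. The rough term $f$ cancels in
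\begin{equation}\label{eq:cancel}
q'-pv'=v\,(\phi'*u)\circ\xi+\phi(0)vq ,
\end{equation}
and the right-hand side is Lipschitz. So $p$ can be read off from second differences of the data, and then $\phi(0)N(t)=\int_0^tpv'\d t'$. This leads to the following method.

\begin{enumerate}
\item Choose $m$ such that $\delta=4^{-m}T$ lies in $[\sigma^{1/2},4\sigma^{1/2})$. Divide $[0,T]$ into $2^m$ blocks $[T_j,T_{j+1}]$ of equal length, and each block into $2^{m-1}$ cells $[t,t+2\delta]$. Write $Dy(t)=y(t+2\delta)-2y(t+\delta)+y(t)$.
\item In block $j$, let $t_j$ be the left end of a cell that maximizes $|Dv^\sigma|$. Set
\[
p_j=\frac{Dq^\sigma(t_j)}{Dv^\sigma(t_j)},\qquad P^\sigma(t)=\sum_jp_j\big[v^\sigma(\min(t,T_{j+1}))-v^\sigma(\min(t,T_j))\big].
\]
\item Let $G^\sigma(t)=\int_0^tv^\sigma q^\sigma\d t'$. Set
\[
N^\sigma(t)=\begin{cases}G^\sigma(T^*)-G^\sigma(t),&t\ge T,\\ N^\sigma(T)\,P^\sigma(t)/P^\sigma(T),&t<T,\end{cases}\qquad F^\sigma=N^\sigma+G^\sigma .
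\]
The points $(N^\sigma(t),v^\sigma(t))$ form the reconstructed graph of $V$.
\item Let $\tau^\sigma$ be the inverse of $t\mapsto\int_0^tv^\sigma\d t'$, extended by the value $T^*$. Among probability densities $\psi$ supported in $[0,L]$ with total variation at most $R$, let $\phi^\sigma$ minimize, up to an error $\sigma$, the convex functional
\[
\|\psi*(F^\sigma\circ\tau^\sigma)-G^\sigma\circ\tau^\sigma\|_{L^\infty(0,\infty)} .
\]
\end{enumerate}

\subsection{Error analysis}

We first show that deconvolution by the random inflow is H\"older stable.

\begin{lemma}\label{lem:deconv}
Let Assumption~\ref{as:recon} hold. Almost surely there are $C,\alpha>0$ such that
\[
\|\psi\|_{L^1}\le C\|\psi*U\|_{L^\infty(0,\infty)}^{\alpha}
\]
for every $\psi$ supported in $[0,L]$ with total variation at most $2R$.
\end{lemma}

\begin{proof}
It suffices to work on the event $\Omega_K$ that $\beta\le K$ and $v\ge1/K$ on $[0,T]$, for each integer $K$. There, for $\Re s=\gamma>0$, the real and imaginary parts of $M_s$ have quadratic variation at most $K^3/(2\gamma)$. The number $a(0)=f_0(0)/V(0)$ is positive and deterministic. A continuous local martingale $M$ with $M(0)=0$ satisfies $\mathbb P(|M(T)|\ge x,\ \langle M\rangle_T\le y)\le2e^{-x^2/(2y)}$. Hence, for a constant $A_K$,
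\[
\mathbb P\big(\Omega_K\cap\{|M_s(T)|>a(0)/4\}\big)\le4e^{-\gamma/A_K}.
\]
For dyadic $\Lambda$, take $\gamma=4A_K\log\Lambda$, and consider the $O(\Lambda^3)$ points $s=\gamma+i\lambda$ with $\lambda\in\Lambda^{-2}\mathbb Z\cap[-\Lambda,\Lambda]$. By the Borel--Cantelli lemma, $|M_s(T)|\le a(0)/4$ at all these points when $\Lambda$ is large. Since $a$ is Lipschitz, the second and third terms on the right of \eqref{eq:ito} at $t=T$ are $O(1/\gamma)$. The derivative of $s\hat u(s)$ is $O(\Lambda)$ between grid points. Thus, for all large dyadic $\Lambda$,
\[
|s\hat u(s)|\ge a(0)/2\qquad\text{for }s=\gamma+i\lambda,\ |\lambda|\le\Lambda .
\]
Put $\varepsilon=\|\psi*U\|_\infty$. Since $\hat U=\hat u/s$, we get $|\hat\psi(s)|\le C\Lambda^2\varepsilon$ on this segment.

Take $\chi\in C_c^\infty(0,1)$ with integral one, and let $\chi_\Lambda(x)=\Lambda^{1/2}\chi(\Lambda^{1/2}x)$. For every $r\ge2$ we have $|\hat\chi_\Lambda(s)|\le C_r\min(1,\Lambda^{r/2}|s|^{-r})$ on $\{\Re s\ge0\}$, and $\hat\psi$ is bounded there. Laplace inversion along $\Re s=\gamma$ gives
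\[
\|\psi*\chi_\Lambda\|_{L^\infty(0,L+1)}\le C_r\Lambda^{A}\big(\Lambda^3\varepsilon+\Lambda^{1-r/2}\big),\qquad A=4A_K(L+1).
\]
Also $\|\psi-\psi*\chi_\Lambda\|_{L^1}\le C\Lambda^{-1/2}$. Taking $r$ large yields $\|\psi\|_{L^1}\le C(\Lambda^{A+3}\varepsilon+\Lambda^{-1/2})$. Optimizing in $\Lambda$ proves the claim with $\alpha=1/(2A+7)$.
\end{proof}

\begin{theorem}\label{thm:recon}
Let Assumption~\ref{as:recon} hold. Almost surely there are $C,\alpha,\sigma_0>0$, depending on the path but not on the measurement errors, such that for $0<\sigma\le\sigma_0$ the method is well defined and
\begin{gather*}
\sup_{[0,T^*]}\Big(|N^\sigma-N|+|F^\sigma-F|+\big|v^\sigma-V(\max(N^\sigma,0))\big|\Big)\le C\sigma^{1/4},\\
\|\phi^\sigma-\phi\|_{L^1}\le C\sigma^{\alpha}.
\end{gather*}
\end{theorem}

\begin{proof}
\textbf{(Step 1)} We estimate $p_j$. Since $Dy(t)=\int_t^{t+\delta}(y'(r+\delta)-y'(r))\d r$, formula \eqref{eq:cancel} and the expression for $v'$ give
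\begin{equation}\label{eq:second}
Dq(t)-p(t)Dv(t)=O(\delta^2),\qquad Dv(t)=V'(N(t))\,DF(t)+O(\delta^2),
\end{equation}
uniformly over the cells. The path $B$ is H\"older continuous of order $3/8$, so
\[
DF(t)=\theta f(t)\Gamma(t)+O(\delta^{7/4}),\qquad \Gamma(t)=\int_t^{t+\delta}(B_{r+\delta}-B_r)\d r .
\]
For different cells, the variables $\Gamma(t)$ are independent centered Gaussians with variance $2\delta^3/3$. The probability that some block has $|\Gamma|<\delta^{3/2}$ in all its cells is therefore at most $2^m\varrho^{2^{m-1}}$, for an absolute constant $\varrho<1$. This is summable in $m$.

Hence almost surely, for large $m$, every block contains a cell with $|Dv|\ge\delta^{3/2}/C$. The noise changes second differences by at most $4\sigma\le4\delta^2$, so $|Dv^\sigma(t_j)|\ge\delta^{3/2}/(2C)$. By \eqref{eq:second}, $|p_j-p(t_j)|\le C\delta^{1/2}$. The blocks have length $(T\delta)^{1/2}$ and $p$ is Lipschitz, so $|p_j-p|\le C\delta^{1/2}$ throughout block $j$.

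\smallskip\noindent\textbf{(Step 2)} We estimate $N^\sigma$ and $F^\sigma$. Summing over the blocks gives
\[
|P^\sigma-\phi(0)N|\le C\delta^{1/2}+C2^m\sigma\le C\sigma^{1/4}\qquad\text{on }[0,T].
\]
Let $G(t)=\int_0^tvq\d t'$, so that $F=N+G$ and $|G^\sigma-G|\le C\sigma$. On $[T,T^*]$ we have $N=G(T^*)-G$, and so $|N^\sigma-N|\le C\sigma$ there. Since $N(T)>0$, the first estimate of the theorem follows.

\smallskip\noindent\textbf{(Step 3)} We estimate $\phi^\sigma$. The functions $F$ and $G$ are Lipschitz and are constant after $T^*$, and $|\tau^\sigma-\min(\tau,T^*)|\le C\sigma$. Hence, uniformly on $[0,\infty)$, $F^\sigma\circ\tau^\sigma$ is within $C\sigma^{1/4}$ of $U$, and $G^\sigma\circ\tau^\sigma$ is within $C\sigma$ of $G\circ\tau=\phi*U$. The true $\phi$ is a candidate in the minimization, so
\[
\|(\phi^\sigma-\phi)*U\|_\infty\le C\sigma^{1/4}.
\]
Lemma~\ref{lem:deconv} completes the proof, after renaming $\alpha$.
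\end{proof}

\begin{remark}
The inflow $f$ is H\"older continuous of order $1/3$ on $[0,T]$. Difference quotients of $F^\sigma$ with step $\sigma^{3/16}$ therefore recover $f$ itself with uniform error $O(\sigma^{1/16})$. We do not claim that any of these rates is optimal.
\end{remark}

\section{Concluding remarks}

We have shown that the density and the speed of exiting vehicles almost surely calibrate the whole generalized bathtub model, from one rush hour or from one sufficiently long time window. For time-independent trip distance distributions, this answers the joint recovery question of \cite{HJZ}, and the speed law need not be known. The information comes from small fluctuations of the demand, and Proposition~\ref{prop:counter} shows that some condition on the demand is needed.

Several questions remain open. We do not know whether Assumption~\ref{as:zero} can be dropped for unbounded trip distances, or whether Theorem~\ref{thm:window} holds for all distributions with bounded support. Our proofs require a strictly decreasing speed law and do not cover a flat free-flow branch. The reconstruction method has been analyzed but not tested numerically, and its performance on field data remains to be studied.

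\end{document}
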